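\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\st}[1]{\xrightarrow{#1}}
\newcommand{\wst}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\mst}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\ren}[1]{\langle #1\rangle}
\newcommand{\seg}{{\restriction}}
\newcommand{\up}{{\uparrow}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Rh}{\mathrel{\hat{\mathcal R}}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\rec}{\mathsf{rec}}
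\newcommand{\go}{\mathsf{go}}
\newcommand{\ack}{\mathsf{ack}}
\newcommand{\look}{\mathsf{look}}
\newcommand{\Do}{\mathsf{Do}}
\newcommand{\Show}{\mathsf{Show}}

\title{A Domain Equation for Observation Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We construct a denotational semantics for concurrent processes in which equality is Milner's observation congruence. This answers a question left open in Abramsky's thesis of 1987. The answer covers higher-order programs as well.
\begin{itemize}
\item The language is CCS, with countable sums and unguarded recursion, together with a recursively typed $\lambda$-calculus and communication of values of every type.
\item The model is extensional. A type denotes a sequence of $\omega_1$ algebraic lattices, each presented by a logic, and recursion denotes the lexicographically least fixed point.
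\item Full abstraction holds at every type. It holds for the congruence itself, not only for its finitary part, and it needs no assumption of finite branching or convergence.
\end{itemize}
As a consequence, observation congruence coincides with applicative bisimilarity, and with a bisimilarity on open terms in which only variables are used as test data.

\subsection*{Organization}
Section~1 is an introduction. Section~2 defines the language. Sections~3 and~4 construct the model. Section~5 converts operational equivalence into a bisimulation on open terms, and Section~6 shows that the model respects such bisimulations. Section~7 completes the proof of full abstraction, and Section~8 lists some remaining questions.

\section{Introduction}
Abramsky's thesis \cite{Abr87} has two case studies. One obtains strong bisimulation from a domain equation (see also \cite{Abr91}), and the other does the same for applicative bisimulation in the $\lambda$-calculus. Three things remain to be done after them.
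\begin{enumerate}
\item Processes are usually compared by \emph{observation equivalence} \cite{Mil80,HM85,Mil89}, which ignores internal actions. Section~5.6 of the thesis poses its denotational treatment as an open problem.
\item On recursive terms, the model of the thesis captures only the \emph{finitary part} of bisimulation. It identifies some processes that are not bisimilar.
\item Functions and processes are modelled separately. The thesis ends by asking for a closer connection between them.
\end{enumerate}
We address all three with a single model.

\subsection{Background}
\subsubsection*{Domains for processes}
Ordered models that abstract from internal actions have been given for divergence-sensitive preorders. Examples are the term model of Aceto and Hennessy \cite{AH92}, for a finitary preorder, and the domain of Ing\'olfsd\'ottir and Schalk \cite{IS01}, for a sublanguage of CCS. For higher-order processes, Hennessy \cite{Hen94} has a fully abstract model of may testing, and Thomsen and Abramsky \cite{TA01} treat the strong semantics of Thomsen's calculus CHOCS \cite{Tho95}.

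\subsubsection*{Coalgebras}
Rutten \cite{Rut90}, Aczel \cite{Acz94} and Popescu \cite{Pop09} give models of weak bisimilarity for first-order calculi. Popescu's use of traces to define parallel composition is close to ours. These models provide a domain of processes, but not a hierarchy of function spaces with fixed point operators. The recent higher-order bialgebraic semantics of \cite{GPT26} establishes adequacy for strong applicative bisimilarity. We know of no earlier domain model that is fully abstract for weak bisimilarity in a higher-order process language.

\subsubsection*{Fixed points without monotonicity}
Observation congruence has no model with monotone operations and least fixed points (Proposition~\ref{nogo}). We use instead a special case of the stratified fixed points of \'Esik and Rondogiannis \cite{ER15}, which were developed for negation in logic programming. \'Esik \cite{Esi14} studies their cartesian closed structure. In concurrency, Roscoe \cite{Ros05} computes a fixed point in two stages, and we recall from talks by P.~B.~Levy the suggestion that recursion modulo bisimilarity be described by nested least fixed points. Indexing by $\omega_1$ is used for countable nondeterminism in \cite{BBM14}.

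\subsection{Overview}
The model is built in strata. Stratum $0$ records traces, much as in \cite{Hen94}. Stratum $\alpha$ records each trace together with the \emph{colour} of the state reached, which is what the strata below $\alpha$ know about that state. This follows Milner's original approximations to observation equivalence \cite{Mil80}, continued through the countable ordinals.

Colours are discretely ordered, and this is what allows negative information to be expressed. On the other hand, once the lower strata are fixed, every construct of the language is Scott-continuous in the current one. So each stratum is a filter model in the style of \cite{BCD83}, and a recursive definition can be solved one stratum at a time.

The main difficulty is to show that equivalent terms have equal denotations. The domains contain many points that behave like no program, and two equivalent functions must agree on all of them. We therefore cannot argue by definability, as in \cite{Plo77}. Instead we show that contexts can reproduce each individual step that such a point might take. The argument combines de Simone's bisimulation under formal hypotheses \cite{dS85,Ren00} with testers resembling Sangiorgi's triggers \cite{San96}.

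\section{A Calculus of Functions and Processes}
\subsection*{Syntax}
A \emph{type} is a finitely branching ordered tree with finitely many distinct subtrees. The tree with immediate subtrees $\sigma_1,\dots,\sigma_n$ is written $\sigma_1\to\cdots\to\sigma_n\to o$. So every type is either $o$, the type of \emph{processes}, or uniquely of the form $\sigma\to\sigma'$. The finite trees are the simple types. The infinite ones are recursive types, such as $\sigma=\sigma\to o$.

Each channel \emph{name} $a$ has a \emph{sort}, which is a finite list of types. There are $\aleph_1$ names of each sort. A name of empty sort is \emph{pure}. A \emph{renaming} is a sort-preserving partial function on names which is the identity outside a countable set. Renamings subsume both restriction and relabelling.

Terms are generated by the following constructs, with the evident typing rules. Those in the second row have type $o$, and $I$ is countable.
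\[\begin{array}{l}
x\qquad \lambda x.M\qquad MN\qquad \rec_j(x_i=M_i)_{i\in I}\\[2pt]
\sum_{i\in I}P_i\qquad \tau.P\qquad a!V.P\qquad a?x.P\qquad P\mid Q\qquad P\ren f
\end{array}\]
Here $V$ and the bound $x$ are lists matching the sort of $a$, and $f$ is a renaming. We assume a sufficiently large set of variables of each type. A \emph{CCS process} is a closed process all of whose input and output prefixes are on pure names.

\medskip\noindent{\bf Notation.} All notions are extended to lists componentwise. We write $0$ and $+$ for empty and binary sums, $\rec\,x.M$ for a single recursion, and $a.P$ for output on a pure name. A term is \emph{over} a set $\N$ of names if its prefixes use only names in $\N$, and its renamings fix the names outside $\N$ and take no name of $\N$ outside $\N$. Every term is over some countable set.

\subsection*{Operational Semantics}
\emph{Head reduction} is defined at all types by
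\[(\lambda x.M)N\vec N\;\triangleright\;M[N/x]\vec N,\qquad
R_j\vec N\;\triangleright\;M_j[R_i/x_i]_{i\in I}\,\vec N,\]
where $R_j=\rec_j(x_i=M_i)_{i\in I}$. A \emph{label} $\ell$ is $\tau$, an output $a!V$ or an input $a?V$. Transitions are generated by the following rules and the mirror images of the rules for $\mid$.
\[\tau.P\st{\tau}P\qquad a!V.P\st{a!V}P\qquad a?x.P\st{a?V}P[V/x]\]
\[\frac{P_j\st{\ell}P'}{\sum_iP_i\st{\ell}P'}\qquad
\frac{P\triangleright P_1\quad P_1\st{\ell}P'}{P\st{\ell}P'}\qquad
\frac{P\st{\ell}P'\quad f\ell\text{ defined}}{P\ren f\st{f\ell}P'\ren f}\]
\[\frac{P\st{\ell}P'}{P\mid Q\st{\ell}P'\mid Q}\qquad
\frac{P\st{a!V}P'\quad Q\st{a?V}Q'}{P\mid Q\st{\tau}P'\mid Q'}\]
A renaming acts only on the channel of a label, and $f\tau=\tau$. Thus restriction has dynamic scope, as in CHOCS.

We write $\Longrightarrow$ for a possibly empty sequence of $\tau$-steps, and $\wst{\ell}$ for $\Longrightarrow\st{\ell}\Longrightarrow$. The relation $\wst{\hat\ell}$ is $\Longrightarrow$ if $\ell=\tau$, and $\wst{\ell}$ otherwise.

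\begin{definition}[Observation Congruence]
Let $\approx$ be weak bisimilarity of closed processes, in the transition system that retains only $\tau$ and the labels on pure names. For closed $M,N$ of the same type, $M\cong N$ means that $C[M]\approx C[N]$ for every closed context $C$ of type $o$.
\end{definition}

For a relation $\R$ on terms, $\ell\R\ell'$ means that either $\ell=\ell'$ is $\tau$ or an input, or $\ell=a!V$ and $\ell'=a!V'$ with $V\R V'$.

\begin{definition}[Applicative Bisimulation]
An \emph{applicative bisimulation} consists of symmetric relations $\R$, on closed terms of equal type, and $\Rh$, on closed processes, such that:
\begin{itemize}
\item If $M\R N$ at a function type, then $MV\R NV$ for all closed $V$.
\item If $P\R Q$ and $P\st{\ell}P'$ with $\ell$ closed, then $Q\wst{\ell'}Q'$ for some $\ell',Q'$ with $\ell\R\ell'$ and $P'\Rh Q'$.
\item If $P\Rh Q$, the same holds with $\wst{\hat\ell'}$ in place of $\wst{\ell'}$.
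\end{itemize}
Terms related by such an $\R$ are \emph{applicatively bisimilar}.
\end{definition}
On CCS processes this is Milner's definition of observation congruence as rooted weak bisimilarity \cite{Mil89}, which we write $\approx^c$.

The familiar convexity of ordered models of nondeterminism prevents an ordinary domain-theoretic account of this relation.

\begin{proposition}\label{nogo}
Suppose CCS processes are interpreted in a poset, with $+$ and prefixing interpreted by monotone operations, and with $\rec\,x.\tau.x$ denoting the least fixed point of $\tau$-prefixing. Then equality of denotations is not $\approx^c$.
\end{proposition}
\begin{proof}
Suppose it is. Each $\tau.P$ is a fixed point of $\tau$-prefixing, and $\rec\,x.\tau.x\approx^c\tau.0$. Hence $\tau.0\le\tau.P$, and $a.0=a.\tau.0\le a.\tau.P=a.P$. With $p_n=a^n.0$ we get $p_1\le p_2\le p_3$, and so
\[p_1+p_3=p_1+p_1+p_3\le p_1+p_2+p_3\le p_1+p_3+p_3=p_1+p_3.\]
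But $p_1+p_3$ and $p_1+p_2+p_3$ are not weakly bisimilar.
\end{proof}

\section{Stratified Domains}
Throughout, $\alpha$ and $\beta$ range over the countable ordinals.

\begin{definition}
A \emph{stratified domain} $A$ is a family $(A_\alpha)_{\alpha<\omega_1}$ of complete lattices. Its \emph{points} are the elements $d$ of $\prod_\alpha A_\alpha$. The \emph{segment} $d\seg\alpha$ is $(d_\beta)_{\beta<\alpha}$, and $A\seg\alpha$ is the set of these segments. A function $F$ from the points of $A$ to those of $B$ is \emph{stratified} if it has the form
\[F(d)_\alpha=F_\alpha(d\seg\alpha,\,d_\alpha),\]
where each $F_\alpha(c,-):A_\alpha\to B_\alpha$ is Scott-continuous.
\end{definition}
The dependence on $c$ is unrestricted. Note that $F(d)\seg\alpha$ depends only on $d\seg\alpha$, so $F$ also acts on segments. The \emph{lexicographic order} compares two points at the first stratum where they differ. The next result is a concrete instance of the theory in \cite{ER15,Esi14}.

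\begin{proposition}\label{ccc}
Stratified domains and functions form a cartesian closed category with all products. Each stratified $F:A\to A$ has a lexicographically least fixed point $\fix F$, and $\fix:(A\Rightarrow A)\to A$ is stratified.
\end{proposition}
\begin{proof}
Composites are stratified, since $G(F(d))_\alpha=G_\alpha(F(d\seg\alpha),F_\alpha(d\seg\alpha,d_\alpha))$. Products are formed stratum by stratum. Put
\[(A\Rightarrow B)_\alpha=\prod_{c\in A\seg\alpha}[A_\alpha\to B_\alpha],\]
using the lattices of continuous functions. The points of $A\Rightarrow B$ are exactly the stratified functions. When all segments of length $\alpha$ are fixed, evaluation and currying at stratum $\alpha$ are those of continuous functions. So they are stratified, and $A\Rightarrow B$ is an exponential.

By recursion on $\alpha$, let $(\fix F)_\alpha$ be the least fixed point of $F_\alpha((\fix F)\seg\alpha,-)$. This defines a fixed point of $F$. Its segment of length $\alpha$ depends only on $F\seg\alpha$, and its component at $\alpha$ then depends continuously on $F_\alpha$. If another fixed point $d$ first differs from it at $\alpha$, then $d_\alpha$ is a fixed point of the same continuous function, so $(\fix F)_\alpha<d_\alpha$.
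\end{proof}

\section{A Domain Equation for Observation Equivalence}
We present the domains in logical form. For each $\alpha$ and each type $\sigma$ there is a set $L_\alpha(\sigma)$ of formulas with an entailment preorder $\vdash$. The lattice $\D(\sigma)_\alpha$ consists of the \emph{theories}, that is, the sets of formulas closed under entailment, ordered by inclusion. We write $\up X$ for the theory generated by $X$.

\subsection*{Formation Rules and Axioms}
The definition is by recursion on $\alpha$. At the same time we define an idempotent stratified operation $\tau$ on $\D(o)$. Suppose that everything has been defined below $\alpha$. The set of \emph{colours} is
\[K_\alpha=\{k\in\D(o)\seg\alpha:\tau k=k\}.\]
Formulas and \emph{descriptions} are generated inductively, at all types together.
\begin{itemize}
\item A description of type $\sigma$ is a pair $v=(c,\Phi)$, with $c\in\D(\sigma)\seg\alpha$ and $\Phi\subseteq L_\alpha(\sigma)$ finite.
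\item If $v$ has type $\sigma$ and $\phi\in L_\alpha(\sigma')$, then $(v\to\phi)\in L_\alpha(\sigma\to\sigma')$.
\item $K_\alpha\subseteq L_\alpha(o)$. If $\phi\in L_\alpha(o)$ and the list $v$ matches the sort of $a$, then $a?v.\phi$ and $a!v.\phi$ are in $L_\alpha(o)$.
\end{itemize}
The size of a formula is finite: segments and colours count as single symbols.

We put $(c,\Phi)\vdash(c',\Phi')$ if $c=c'$ and each member of $\Phi'$ is entailed by a member of $\Phi$. Entailment between formulas is generated by $k\vdash k$ and
\[\frac{v'\vdash v\quad\phi\vdash\phi'}{(v\to\phi)\vdash(v'\to\phi')}\qquad
\frac{v'\vdash v\quad\phi\vdash\phi'}{a?v.\phi\vdash a?v'.\phi'}\qquad
\frac{v\vdash v'\quad\phi\vdash\phi'}{a!v.\phi\vdash a!v'.\phi'}\,.\]
It is reflexive and transitive, by induction on size. Finally, define
\[\col_\alpha d=\tau(d\seg\alpha),\qquad (\tau d)_\alpha=d_\alpha\cup\{\col_\alpha d\}.\]
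Idempotence below $\alpha$ gives $\col_\alpha d\in K_\alpha$ and $\col_\alpha\tau d=\col_\alpha d$. So $\tau$ is idempotent at $\alpha$ as well, and the recursion is complete.

\medskip\noindent{\bf Notation.} When $\alpha$ is understood, we write $\col d$ for $\col_\alpha d$ and $d^+$ for $(\tau d)_\alpha$. For $v=(c,\Phi)$, we write $d\models v$ if $d\seg\alpha=c$ and $\Phi\subseteq d_\alpha$. The point $[v]$ has segment $c$, component $\up\Phi$ at $\alpha$, and empty components thereafter. Thus $[v]\models v'$ iff $v\vdash v'$.

\begin{proposition}\label{exp}
$\D(\sigma\to\sigma')$ is isomorphic to $\D(\sigma)\Rightarrow\D(\sigma')$. Application is given by
\[(F\cdot d)_\alpha=\{\phi:(v\to\phi)\in F_\alpha\text{ for some $v$ with }d\models v\},\]
and $(v\to\phi)\in F_\alpha$ iff $\phi\in(F\cdot[v])_\alpha$.
\end{proposition}
\begin{proof}
Fix $\alpha$ and $c\in\D(\sigma)\seg\alpha$. The lattice $\D(\sigma)_\alpha$ is algebraic, with compact elements $\up\Phi$ for finite $\Phi$. A continuous function $G$ from it to $\D(\sigma')_\alpha$ is therefore determined by the set of $((c,\Phi)\to\phi)$ with $\phi\in G(\up\Phi)$. The sets that arise are exactly those closed under entailment, and inclusion corresponds to the pointwise order. Now take the product over $c$.
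\end{proof}

If we sort the process formulas by their first symbol, the same argument shows that $\D=\D(o)$ solves the equation
\[\D\;\simeq\;\wp K\;\times\;\prod_a(\D(a)\Rightarrow\D)\;\times\;\prod_a(\D(a)\boxtimes\D).\]
Here $\D(a)$ is the product of the domains listed in the sort of $a$, and $(\wp K)_\alpha$ is the powerset of $K_\alpha$. Stratum $\alpha$ of $\D(a)\boxtimes\D$ consists of the sets of pairs $(v,\phi)$ closed under entailment in both coordinates. The three factors describe internal behaviour, input and output.

\subsection*{Semantics}
A process formula has the form $s.k$, where $s$ is a word of symbols $a?v$ and $a!v$. Let the sets $s\parallel s'$ be least such that $\varepsilon\in\varepsilon\parallel\varepsilon$ and, whenever $r\in s\parallel s'$:
\begin{itemize}
\item $mr\in ms\parallel s'$ and $mr\in s\parallel ms'$, for each symbol $m$;
\item $r\in(a!v\,s)\parallel(a?v\,s')$ and $r\in(a?v\,s)\parallel(a!v\,s')$.
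\end{itemize}
The remaining operations on $\D$ are defined by recursion on $\alpha$:
\[\begin{array}{lcl}
(\sum_i d^i)_\alpha&=&\bigcup_i d^i_\alpha\\[2pt]
(a!d'.d)_\alpha&=&\{a!v.\phi:d'\models v,\ \phi\in d^+\}\\[2pt]
(a?F)_\alpha&=&\{a?v.\phi:\phi\in F([v])^+\}\\[2pt]
(d\mid d')_\alpha&=&(d_\alpha\otimes d'^+)\cup(d^+\otimes d'_\alpha)\\[2pt]
(d\ren f)_\alpha&=&d_\alpha\ren f,
\end{array}\]
where $F:\D(a)\to\D$ is stratified and, for theories $X$ and $Y$,
\[\begin{array}{lcl}
X\otimes Y&=&\up\{r.\tau(k\mid k'):s.k\in X,\ s'.k'\in Y,\ r\in s\parallel s'\}\\[2pt]
X\ren f&=&\{fs.\tau(k\ren f):s.k\in X,\ fs\text{ defined}\}.
\end{array}\]
The operations applied to colours use only strata below $\alpha$. Each right-hand side is a theory, and is continuous in the components at $\alpha$ when the segments are fixed. So these operations are stratified.

Propositions~\ref{ccc} and~\ref{exp} now give every term $M:\sigma$ a denotation $\sem M\eta\in\D(\sigma)$, stratified in the environment $\eta$. Simultaneous recursion is interpreted by $\fix$ on a product. The usual substitution lemma holds, and head reduction preserves denotations.

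\begin{lemma}\label{colour}
At each stratum,
\[\begin{array}{ll}
\col(d\mid d')=\tau(\col d\mid\col d'),\qquad&(d\mid d')^+=d^+\otimes d'^+,\\[2pt]
\col(d\ren f)=\tau((\col d)\ren f),&(d\ren f)^+=d^+\ren f.
\end{array}\]
\end{lemma}
\begin{proof}
By induction on $\alpha$. The first equation says that $(d\mid d')^+=(\tau d\mid\tau d')^+$ at each $\beta<\alpha$. This follows from the second equation at $\beta$, since $(\tau d)^+=d^+$. Then
\[d^+\otimes d'^+=(d\mid d')_\alpha\cup\{\tau(\col d\mid\col d')\}=(d\mid d')^+.\]
Renaming is treated in the same way.
\end{proof}

\subsection*{Examples}
(1) There is just one colour at stratum $0$. So $a.b.0+a.b'.0$ and $a.(b.0+b'.0)$ agree there. They differ at stratum $1$, where the states reached by $a$ have different colours.

\smallskip\noindent(2) Let $p$ be a point, and let $r$ be the fixed point assigned to $x\mapsto\tau x+p$. If $r\seg\alpha=(\tau p)\seg\alpha$, then $r_\alpha$ is the least $X$ with $X=X\cup\{\col p\}\cup p_\alpha$, which is $(\tau p)_\alpha$. Hence $\rec\,x.(\tau.x+P)$ and $\tau.P$ have the same denotation when $x$ is not free in $P$. This law of observation congruence fails in divergence-sensitive models.

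\medskip
We can now state the main result.

\begin{theorem}[Full Abstraction]\label{main}
For closed terms $M,N$ of any one type, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sem M=\sem N$.
\item[(ii)] $M\cong N$.
\item[(iii)] $M$ and $N$ are applicatively bisimilar.
\item[(iv)] $M\asymp N$ for some open bisimulation (Definition~\ref{open}).
\end{enumerate}
\end{theorem}
Section~5 proves that each of (ii) and (iii) implies (iv). Section~6 proves that (iv) implies (i), and Section~7 that (i) implies (ii) and (iii).

\section{Open Bisimulation}
An \emph{atom} is a process $A=x\vec M$, with \emph{head} $x$ and \emph{arguments} $\vec M$. Atoms have no transitions under the rules of Section~2. We now let them move on the strength of an assumption.

A \emph{hypothesis} is a triple $h=(A,\ell,z)$, where the \emph{target} $z$ is a variable of type $o$, and where the values of $\ell$ are variables if $\ell$ is an output. We add the axiom
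\[A\st{\ell}_{h}z.\]
In general, $P\st{\ell}_HP'$ denotes a transition whose derivation uses the multiset $H$ of hypotheses. For a weak transition, $H$ collects the hypotheses of all its steps. A closed process uses no hypotheses as long as its inputs are closed.

Let $\asymp$ be a relation on terms. We write $(x\vec M,\ell,z)\asymp(x\vec M',\ell',z)$ if $\vec M\asymp\vec M'$, and either $\ell=\ell'$ is $\tau$ or an output, or $\ell=a?V$ and $\ell'=a?V'$ with $V\asymp V'$. For multisets, $H\asymp H'$ means that some bijection pairs related hypotheses.

\begin{definition}[Open Bisimulation]\label{open}
An \emph{open bisimulation} consists of symmetric relations $\asymp$, on terms of equal type, and $\sim$, on processes, such that:
\begin{itemize}
\item[(O1)] If $M\asymp N$ at a function type, then $My\asymp Ny$ for all variables $y$.
\item[(O2)] If $P\asymp Q$ and $P\st{\ell}_HP'$, where any values input by $\ell$ are variables, then $Q\wst{\ell'}_{H'}Q'$ with $\ell\asymp\ell'$, $H\asymp H'$ and $P'\sim Q'$.
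\item[(O3)] If $P\sim Q$, the same holds with $\wst{\hat\ell'}$ in place of $\wst{\ell'}$.
\end{itemize}
\end{definition}

\begin{theorem}[Testing]\label{testing}
If closed terms $M_0,N_0$ are observation congruent or applicatively bisimilar, then $M_0\asymp N_0$ for some open bisimulation.
\end{theorem}
The proof occupies the rest of this section.

\subsection*{The Testers}
Let $M_0,N_0$ be over the countable set $\N_0$. Obtain $\N_1$ by adding to $\N_0$ a countable infinity of new names of each sort. Let $\X$ be a countable set of variables, with infinitely many of each type. A term is \emph{plain} if it is over $\N_0$ and has finitely many free variables, all in $\X$.

A \emph{shape} $\pi$ is $\tau$, $a?$ or $a!y$, with $a\in\N_1$ and $y$ a list from $\X$. The labels $\tau$, $a?V$ and $a!y$ have these respective shapes. A hypothesis is \emph{plain} if its terms are plain and its label has a shape.

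Choose distinct pure names outside $\N_1$, called \emph{probes}:
\[\go_{x,\pi,z},\qquad\ack_z,\qquad\look_{z,i,\vec y,w,e}.\]
Here $i\ge1$, all the variables are in $\X$, and $z,w,e$ have type $o$. Let $\Lambda$ be a further countably infinite set of pure names, and let $\N_2$ consist of $\N_1$, the probes and $\Lambda$. Let $g$ be a renaming that maps the pure names of $\N_2$ injectively into $\Lambda$, is undefined on the other names of $\N_2$, and fixes all remaining names.

Define closed terms $T_x$, for $x\in\X$, by simultaneous recursion. The term $T_x$ has the type of $x$, and $\Do$ and $\Show$ are abbreviations.
\[\begin{array}{lcl}
T_x&=&\lambda\vec u.\ \sum_{\pi,z}\go_{x,\pi,z}.\Do_{\pi,z}(\vec u)\\[3pt]
\Do_{\tau,z}(W)&=&\tau.\ack_z.\Show_z(W)\\[3pt]
\Do_{a!y,z}(W)&=&a!T_y.\ack_z.\Show_z(W)\\[3pt]
\Do_{a?,z}(W)&=&a?u'.\ack_z.\Show_z(W,u')\\[3pt]
\Show_z(W)&=&\ack_z.T_z+\sum_{i,\vec y,w,e}\look_{z,i,\vec y,w,e}.\bigl((W_i\,T_{\vec y}+T_w)\mid T_e\bigr)\ren g
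\end{array}\]
In the last line $W_i$ ranges over the list $W$, and $\vec y$ over the lists for which $W_i\vec y$ has type $o$. So a tester announces an action, performs it, and acknowledges it. It then either continues as $T_z$, or exhibits one of the terms it was given, on channels that its surroundings do not use.

Let $\theta$ substitute $T_x$ for each $x\in\X$. For plain terms, define:
\begin{itemize}
\item $M\asymp_0N$ iff $((M\vec y+w)\mid e)\theta\approx((N\vec y+w)\mid e)\theta$ for all $\vec y,w,e$ in $\X$ of suitable types.
\item $P\sim_0Q$ iff $(P\mid e)\theta\approx(Q\mid e)\theta$ for some $e\in\X$ not free in $P$ or $Q$.
\end{itemize}

\begin{lemma}\label{start}
Under either assumption of Theorem~\ref{testing}, $M_0\asymp_0N_0$.
\end{lemma}
\begin{proof}
For observation congruence this is immediate. For the other case, let $(\R,\Rh)$ be the largest applicative bisimulation. Both relations are reflexive, and $P\R Q$ implies $P+T_w\Rh Q+T_w$.

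Define two relations on closed processes over $\N_2$ by simultaneous induction. The relation $\mathcal S$ consists of the pairs $(P\mid B,\,Q\mid B')$ such that $P\Rh Q$ and $B,B'$ are \emph{partners}. The partners are:
\begin{itemize}
\item $T_z$ with itself, and $\Do_{\pi,z}()$ with itself;
\item $\Show_z(V)$ with $\Show_z(V')$, where $V\R V'$, and the same two terms prefixed by $\ack_z$;
\item $G\ren g$ with $G'\ren g$, where $(G,G')\in\mathcal S$.
\end{itemize}
We check, by induction on this definition, that $\mathcal S$ is a weak bisimulation for silent and pure labels.

A step of $P$ is answered by $Q$. A step of $B$ is answered by $B'$, and leads to partners. For $G\ren g$ this is the induction hypothesis, and for a $\look$ step it holds because $V_iT_{\vec y}+T_w\Rh V'_iT_{\vec y}+T_w$. A communication on a pure name is answered by combining these two answers.

In any other communication we have $B=B'=\Do_{\pi,z}()$, since $G\ren g$ has only silent and pure actions. If $B$ sends, then $Q$ receives the same values as $P$. If $P$ sends $V$, then $Q$ sends some $V'$ with $V\R V'$. Either way we obtain a pair in $\mathcal S$.

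The pairs occurring in the definition of $M_0\asymp_0N_0$ belong to $\mathcal S$.
\end{proof}

\subsection*{Runs of the Testers}
To describe the derivatives of $P\theta$ we introduce \emph{marks}. A \emph{ready} mark is $[A,\pi,z]$, with $A$ a plain atom and $z\in\X$. The other marks are $[h]_1$ and $[h]_2$, with $h$ a plain hypothesis. A \emph{marked term} is built from plain processes and marks by $\mid$ and by renamings over $\N_0$.

For $h=(A,\ell,z)$, let $W_h$ list the arguments of $A$, followed by any values input by $\ell$. Extend $\theta$ by
\[[x\vec M,\pi,z]\theta=\Do_{\pi,z}(\vec M\theta),\qquad
[h]_2\theta=\Show_z(W_h\theta),\qquad [h]_1\theta=\ack_z.[h]_2\theta.\]
Marked terms have transitions $\rightsquigarrow$, given by the rules of Section~2 and the following axioms, in which $A$ has head $x$, the label $\ell$ has shape $\pi$, and $h=(A,\ell,z)$:
\[A\mst{\go_{x,\pi,z}}[A,\pi,z]\mst{\ell}[h]_1\mst{\ack_z}[h]_2\mst{\ack_z}z,\qquad
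[h]_2\mst{\look_{z,i,\vec y,w,e}}\bigl(((W_h)_i\,\vec y+w)\mid e\bigr)\theta\ren g.\]

The silent and pure transitions of $S\theta$ are exactly the $\theta$-images of those of $S$. This follows by induction on derivations, if we include in the statement all outputs, and all inputs of values $V\theta$ with $V$ plain. For atoms and marks it is the definition of the testers. In the other cases, $\theta$ commutes with the rule concerned.

After any silent or pure step other than $\look$, a marked term is still a marked term. Marks occur only under $\mid$ and renaming, so they are never copied or discarded. Probes never take part in a communication between its constituents.

A \emph{frame} $E$ is a marked term with a hole in place of one of its constituents.

\begin{lemma}[Cancellation]\label{cancel}
Let $G,G'$ be closed processes over $\N_2$. If $E[G\ren g]\theta\approx E'[G'\ren g]\theta$ for some frames $E,E'$, then $G\approx G'$.
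\end{lemma}
\begin{proof}
We show that the set of such pairs $(G,G')$ is a weak bisimulation. The constituents of a frame act only on $\N_1$ and on probes, while $G\ren g$ and $G'\ren g$ act only on $\Lambda$. So there is no communication between a frame and its hole. The renamings of a frame fix $\Lambda$ and map no other name into it.

A silent or pure step $G\st{\ell}G_1$ gives a step of $E[G\ren g]\theta$ labelled $g\ell$. The answer to it consists of silent steps of $E'$, which lead to another frame, and of steps of $G'$. Since $g$ is injective, the latter form a transition $G'\wst{\hat\ell}G_1'$. The pair $(G_1,G_1')$ is again in the set.
\end{proof}

A $\go$ step can resolve a choice before the announced action takes place. The next lemma shows that this gives no additional behaviour.

\begin{lemma}[Postponement]\label{postpone}
Suppose a plain process $Q$ has a $\rightsquigarrow$-run, with only $\tau$, $\go$ and $\ack$ labels, ending in a term $Q'$ without marks. Let $H$ be the multiset of those $h$ for which the run creates a mark $[h]_1$. Then $Q\Longrightarrow_HQ'$.
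\end{lemma}
\begin{proof}
Let $\succeq$ be the least relation between plain processes and marked terms that is compatible with $\mid$ and renaming, and satisfies:
\begin{itemize}
\item $P\succeq P$, \ $A\succeq[A,\pi,z]$, \ and $z\succeq[(A,\ell,z)]_j$ for $j=1,2$.
\item If $P_1\succeq S$, where $S$ contains a ready mark and $P_1$ is a summand or the head reduct of $P$, then $P\succeq S$.
\end{itemize}
If $P\succeq S$ and $S$ has no marks, then $P=S$. It therefore suffices to prove two facts about a pair $P\succeq S$.
\begin{enumerate}
\item[(a)] If $S\rightsquigarrow S'$ by a $\go$ or $\ack$ step, then $P\succeq S'$.
\item[(b)] If $S\mst{\ell}S'$, where $\ell$ is not a probe and has plain values, then $P\st{\ell}_{H_1}P'\succeq S'$, where $H_1$ corresponds to the marks $[h]_1$ created by the step.
\end{enumerate}
Both are proved by induction on the derivation of $P\succeq S$.

For (a), the case $P\succeq P$ follows by induction on the transition. This must be a $\go$ step, so it creates a ready mark, and the second clause of $\succeq$ accounts for the sums and head reductions it passes through. The second clause remains applicable after a $\go$ or $\ack$ step, because these do not remove ready marks. The other cases are immediate.

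For (b), in the case $P\succeq P$ the step is an ordinary transition. In the case $A\succeq[A,\pi,z]$ we use $A\st{\ell}_hz\succeq[h]_1$. The other marks have no such steps. In each remaining case, apply the corresponding transition rule to the transitions given by the induction hypothesis.
\end{proof}

\begin{lemma}\label{silent}
Let $P,Q$ be plain with $P\theta\approx Q\theta$. Let $P\st{\tau}_HP'$, where $H$ consists of plain hypotheses with distinct targets. Then $Q\Longrightarrow_{H'}Q'$ with $H\asymp_0H'$ and $P'\theta\approx Q'\theta$.
\end{lemma}
\begin{proof}
Let $H$ consist of $h_1,\dots,h_n$, where $h_j$ has head $x_j$, shape $\pi_j$ and target $z_j$. By induction on the derivation, $P$ can perform the steps $\go_{x_j,\pi_j,z_j}$ and then the given step, with $[h_j]_1$ appearing where that step produces $z_j$. One step $\ack_{z_j}$ for each $j$ leads to a term $S$ with marks $[h_j]_2$. A second such round leads to $P'$.

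The process $Q\theta$ answers this run. So $Q$ has a run with the same visible labels, passing through some $S'$ and ending in some $Q'$, with $S\theta\approx S'\theta$ and $P'\theta\approx Q'\theta$. The labels determine what happens to the marks. The term $S'$ has exactly the marks $[h'_1]_2,\dots,[h'_n]_2$, where $h'_j$ has the same head, shape and target as $h_j$, and $Q'$ has none. By Lemma~\ref{postpone}, $Q\Longrightarrow_{H'}Q'$, where $H'$ consists of the $h'_j$.

It remains to show that $W_{h_j}\asymp_0W_{h'_j}$. Fix $i,\vec y,w,e$, and put
\[G=(((W_{h_j})_i\,\vec y+w)\mid e)\theta,\qquad G'=(((W_{h'_j})_i\,\vec y+w)\mid e)\theta.\]
The step $\look_{z_j,i,\vec y,w,e}$ takes $S$ to some $E[G\ren g]$. In the answer of $S'$, this probe can come only from $[h'_j]_2$. So the answer ends in some $E'[G'_1\ren g]$ with $G'\Longrightarrow G'_1$, and $G\approx G'_1$ by Lemma~\ref{cancel}. Symmetrically, $G\Longrightarrow G_1\approx G'$ for some $G_1$. Now $G'$ can answer any step of $G$ by way of $G'_1$, and $G$ can answer any step of $G'$ by way of $G_1$. Hence $G\approx G'$.
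\end{proof}

\begin{proof}[Proof of Theorem~\ref{testing}]
Let $\asymp$ consist of the pairs $(M\kappa,N\kappa)$, where $M\asymp_0N$ and $\kappa$ is any substitution of variables for variables. Define $\sim$ from $\sim_0$ in the same way. Then $M_0\asymp N_0$ by Lemma~\ref{start}. For (O1), choose $y_0\in\X$ not free in $M,N$, note that $My_0\asymp_0Ny_0$, and let $\kappa$ send $y_0$ to $y$.

For (O2) and (O3) we must answer a transition of $P\kappa$, with label $\ell$ and hypotheses $H$. We first make two reductions.
\begin{itemize}
\item Sort-preserving permutations of names preserve transitions. Those that fix $\N_0$ pointwise also fix every term over $\N_0$. So we may assume that the finitely many channels of $\ell$ and $H$ are in $\N_1$.
\item A transition \emph{supplies} certain variables: the targets of its hypotheses, the values they output, and the values input by $\ell$. Replace these by distinct fresh variables of $\X$. By induction on its derivation, the given transition is the image of such a \emph{generic} transition of $P$, under a substitution that agrees with $\kappa$ on the free variables of $P$ and $Q$.
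\end{itemize}
Substitution of variables for variables preserves transitions. So it is enough to answer generic transitions $P\st{\ell}_HP'$, using $\asymp_0$ and $\sim_0$. The supplied variables can be taken to avoid the variables $e$ and $w$ below. Note that the heads in $H$ are free in $P$.

(O3). Let $(P\mid e)\theta\approx(Q\mid e)\theta$, with $e$ not free in $P,Q$. If $\ell=\tau$, apply Lemma~\ref{silent} to $P\mid e\st{\tau}_HP'\mid e$. No hypothesis of the answer has head $e$. So the answer comes from a run $Q\Longrightarrow_{H'}Q'$, and $P'\sim_0Q'$.

Otherwise, let $\bar\ell$ be $\ell$ with $!$ and $?$ exchanged, and let $h=(e,\bar\ell,e')$ with $e'\in\X$ fresh. Apply the lemma to $P\mid e\st{\tau}_{H+h}P'\mid e'$. The answer uses hypotheses $H'+h'$ with $H\asymp_0H'$ and $h\asymp_0h'$. Only $h'$ has head $e$, none has head $e'$, and $e$ never becomes free in the left component. So the right component moves exactly once, by $h'$, in a communication with the left. This gives $Q\wst{\ell'}_{H'}Q'$ with $\ell\asymp_0\ell'$, and $e'$ witnesses $P'\sim_0Q'$.

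(O2). If $P\asymp_0Q$, then $P+w\sim_0Q+w$ for fresh $w\in\X$. The given transition is also one of $P+w$, so by the previous case $Q+w$ has an answer. No hypothesis in it has head $w$. If the answer is nonempty, it is therefore a run of $Q$, as required. If it were empty, we would have $P'\sim_0Q+w$. Then $P'$ could answer the step $Q+w\st{\tau}_{(w,\tau,z)}z$, for fresh $z$, by a run whose only hypothesis has head $w$. This is impossible, since $w$ is not free in $P'$.
\end{proof}

\section{Interpreting the Domain Logic in Terms}
Fix an open bisimulation $(\asymp,\sim)$. Set aside some variables of type $o$ as \emph{transient}, and call all other variables \emph{ordinary}. Fix an environment $\rho$ such that every point of every $\D(\sigma)$ is the value of an ordinary variable, and every point of $\D$ is the value of a transient variable. In this section $\sem M$ means $\sem M\rho$. A term is \emph{ordinary} if its free variables are.

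\begin{theorem}[Soundness of Open Bisimulation]\label{sound}
For ordinary terms, $M\asymp N$ implies $\sem M=\sem N$, and $P\sim Q$ implies $\tau\sem P=\tau\sem Q$.
\end{theorem}

The proof is by induction on strata. \emph{For the rest of this section we fix $\alpha$, and assume that both conclusions hold for segments of length $\alpha$.} All formulas are those of stratum $\alpha$.

\subsection*{Configurations and Valid Runs}
A formula $s.k$ gives the colour at the end of a trace, but says nothing about colours along the way. Transient variables will stand for atoms that are part way through a trace.

A \emph{configuration} $U$ is built from ordinary processes and transient variables by $\mid$ and renaming. Define a theory $U^+$ by
\[P^+=\sem P^+,\qquad z^+=(\rho z)_\alpha,\qquad (U\mid U')^+=U^+\otimes U'^+,\qquad (U\ren f)^+=U^+\ren f,\]
for ordinary $P$ and transient $z$. By Lemma~\ref{colour}, these clauses agree where they overlap. Let $t(U)$ be the multiset of transient variables occurring in $U$.

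\begin{lemma}\label{book}
Let $U$ be a configuration and $U\st{\ell}_HU'$. Suppose that the values input by $\ell$, and the values output by hypotheses in $H$, are ordinary. Then $U'$ is a configuration, and all values and arguments in $\ell$ and $H$ are ordinary. Moreover, $t(U')$ is obtained from $t(U)$ by removing the transient heads of $H$ and adding its transient targets.
\end{lemma}
\begin{proof}
By induction on the derivation. For a communication, treat the output premise first, to see that the values received are ordinary.
\end{proof}

Theories $X,Y\subseteq L_\alpha(o)$ have transitions, whose labels carry points as values:
\[\begin{array}{lcl}
X\st{\tau}Y&\text{iff}&Y\subseteq X;\\[2pt]
X\st{a?d}Y&\text{iff}&\text{for each $\phi\in Y$ there is $v$ with $d\models v$ and $a?v.\phi\in X$};\\[2pt]
X\st{a!d}Y&\text{iff}&\text{$a!v.\phi\in X$ whenever $\phi\in Y$ and $d\models v$}.
\end{array}\]
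These relations are preserved by enlarging $X$ and by shrinking $Y$.

We use two valuations of ordinary terms. One is $\sem\cdot$. The other, $\delta$, agrees with $\sem\cdot$ except at stratum $\alpha$, where
\[(\delta M)_\alpha=\bigcap\{\sem N_\alpha:N\text{ ordinary},\ M\asymp N\}.\]
The empty intersection is the set of all formulas of the type of $M$. By the induction hypothesis on $\alpha$, for ordinary terms,
\begin{equation}\label{delta}
M\asymp N\quad\text{implies}\quad \delta M\seg\alpha=\sem N\seg\alpha\ \text{ and }\ (\delta M)_\alpha\subseteq\sem N_\alpha.
\end{equation}

Let $\nu$ be either valuation. A hypothesis $(x\vec M,\ell,z)$ is \emph{$\nu$-valid} if its arguments and values are ordinary and
\[(\rho x\cdot\nu\vec M)_\alpha\st{\ell^\nu}z^+.\]
Here $\tau^\nu=\tau$, $(a?V)^\nu=a?\nu V$ and $(a!y)^\nu=a!\rho y$. A run of a configuration is \emph{$\nu$-valid} if all its hypotheses are, and its inputs are ordinary.

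\begin{lemma}[Expansion]\label{expand}
Let $\sem\ell$ be $\ell$ with its values replaced by their denotations. If $U\wst{\hat\ell}U'$ is $\sem\cdot$-valid, then $U^+\st{\sem\ell}U'^+$. If moreover $U$ is ordinary and the run is nonempty, then $\sem U_\alpha\st{\sem\ell}U'^+$.
\end{lemma}
\begin{proof}
Since silent transitions of theories are inclusions, it suffices to treat one step. We use induction on its derivation. For ordinary $U$, the second conclusion implies the first.

For atoms, the claim is validity. For $\tau$ and output prefixes, it is the definition. For $a?x.P\st{a?V}P[V/x]$, let $F$ be the function denoted by the body, and let $\phi\in F(\sem V)^+$. By continuity at stratum $\alpha$, we have $\phi\in F([v])^+$ for some $v$ with $\sem V\models v$. So $a?v.\phi\in(a?F)_\alpha$. Sums and head reduction are immediate.

The remaining rules follow from three implications:
\begin{itemize}
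\item $X\st{\ell}Y$ implies $X\ren f\st{f\ell}Y\ren f$, if $f\ell$ is defined.
\item $X\st{\ell}Y$ implies $X\otimes Z\st{\ell}Y\otimes Z$.
\item $X\st{a!d}Y$ and $X'\st{a?d}Y'$ imply $X\otimes X'\supseteq Y\otimes Y'$.
\end{itemize}
The first two are read off from the definitions. For the third, take $s.k\in Y$ and $s'.k'\in Y'$. Choose $v$ with $d\models v$ and $a?v.s'.k'\in X'$. Then $a!v.s.k\in X$, and $s\parallel s'\subseteq(a!v\,s)\parallel(a?v\,s')$.
\end{proof}

\begin{lemma}[Transfer]\label{transfer}
Let $U_1\sim U_2$ be configurations with $t(U_1)=t(U_2)$. Let $U_1\wst{\hat\ell}U_1'$ be $\delta$-valid, where any values input by $\ell$ are variables. Then there is a $\sem\cdot$-valid run $U_2\wst{\hat\ell'}U_2'$ with $\ell\asymp\ell'$, $U_1'\sim U_2'$ and $t(U_1')=t(U_2')$. The same holds for $U_1\asymp U_2$ and a nonempty run, and then the answer is nonempty.
\end{lemma}
\begin{proof}
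Answer the run step by step, using (O2) and (O3). Related hypotheses have the same heads, targets and output values. So Lemma~\ref{book} applies along the answer. It shows that all arguments and values there are ordinary, and that $t(U_1')=t(U_2')$.

Suppose $h\asymp h'$ with $h$ $\delta$-valid, and let their atoms be $x\vec M$ and $x\vec M'$. Application is stratified, so (\ref{delta}) gives $(\rho x\cdot\delta\vec M)_\alpha\subseteq(\rho x\cdot\sem{\vec M'})_\alpha$. If $h$ and $h'$ input $V$ and $V'$, then (\ref{delta}) also shows that $\delta V\models v$ implies $\sem{V'}\models v$. Hence $h'$ is $\sem\cdot$-valid.
\end{proof}

\subsection*{Satisfaction}
\begin{definition}
We define $M\models\phi$ and $M\models v$ for ordinary terms, and $U\Vdash\phi$ for configurations, by induction on the size of $\phi$ and $v$. All runs in this definition are $\delta$-valid.
\[\begin{array}{lcl}
M\models(c,\Phi)&\text{iff}&\text{$\sem M\seg\alpha=c$, and $M\models\phi$ for all $\phi\in\Phi$}\\[2pt]
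M\models v\to\phi&\text{iff}&\text{$MN\models\phi$ for all $N\models v$}\\[2pt]
U\Vdash k&\text{iff}&\text{$U\Longrightarrow P$ for some ordinary $P$ with $\col\sem P=k$}\\[2pt]
U\Vdash a?v.\phi&\text{iff}&\text{for each $V\models v$ there is $U'$ with $U\wst{a?V}U'\Vdash\phi$}\\[2pt]
U\Vdash a!v.\phi&\text{iff}&\text{there are $V\models v$ and $U'$ with $U\wst{a!V}U'\Vdash\phi$}
\end{array}\]
For a process, $P\models\phi$ means $P\Vdash\phi$, except that when $\phi$ is a colour the run must be nonempty.
\end{definition}

These relations are closed under entailment, by induction on its derivation. If $M\triangleright M'$ and $M'\models\phi$, then $M\models\phi$, by induction on $\phi$.

Say that an ordinary $M$ \emph{realises} $d$ if $\sem M\seg\alpha=d\seg\alpha$, and $M\models\phi$ for all $\phi\in d_\alpha$. We note three immediate facts.
\begin{itemize}
\item If $P$ realises $d$, then $P\Vdash\phi$ for all $\phi\in d^+$.
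\item If $M$ realises $d$ and $d\models v$, then $M\models v$.
\item If $M\models v$, then $M$ realises $[v]$.
\end{itemize}

\begin{lemma}[Realisation]\label{real}
If $\gamma x$ realises $\eta x$ for each free variable $x$ of $M$, then $M\gamma$ realises $\sem M\eta$.
\end{lemma}
\begin{proof}
The condition on segments follows from the substitution lemma, since $\sem M$ is stratified. For the condition on formulas we use induction on $M$. Variables are immediate.

\emph{Application and abstraction.} If $\phi\in(\sem M\eta\cdot\sem N\eta)_\alpha$, then for some $v$ we have $M\gamma\models v\to\phi$ and $N\gamma\models v$. So $(MN)\gamma\models\phi$. If $(v\to\phi)\in(\sem{\lambda x.M}\eta)_\alpha$ and $N\models v$, apply the induction hypothesis with $x$ bound to $N$ and to $[v]$, and undo the head reduction.

\emph{Sums and prefixes.} A nonempty run of a summand is a run of the sum. For a prefix, take its step and use the first fact above. For output use also the second fact, and for input argue as for abstraction.

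\emph{Parallel composition and renaming.} Suppose $U\Vdash s.k$, $U'\Vdash s'.k'$ and $r\in s\parallel s'$. Then $U\mid U'\Vdash r.\tau(k\mid k')$, by induction on the derivation of $r\in s\parallel s'$. The base case uses Lemma~\ref{colour}. For an interleaved symbol, move the component concerned. For a communication, the sender produces some $V\models v$, and the receiver accepts every such $V$. When $r=\varepsilon$, the run obtained is nonempty unless $s=s'=\varepsilon$ and both given runs are empty. This exception does not arise for the formulas of $(d\mid d')_\alpha$, where one of the two factors is $d_\alpha$ or $d'_\alpha$. Similarly, $U\Vdash s.k$ implies $U\ren f\Vdash fs.\tau(k\ren f)$, with the same steps.

\emph{Recursion.} Let $F$ be the function on the product defined by the bodies $M_i$, let $d=\fix F$, and let $R_i=\rec_i(x_j=M_j)_{j\in I}\,\gamma$. Let $d^0$ agree with $d$ below $\alpha$ and be empty from $\alpha$ on. Put $d^{n+1}=F(d^n)$. Then $d^n\seg\alpha=d\seg\alpha$ for all $n$, and $d_\alpha=\bigcup_nd^n_\alpha$ in each coordinate. By induction on $n$, each $R_i$ realises coordinate $i$ of $d^n$. The inductive step uses the induction hypothesis for the bodies, and undoes one head reduction.
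\end{proof}

\begin{lemma}\label{reflect}
For each formula $\phi$:
\begin{enumerate}
\item[(a)] If $M\models\phi$, then $\phi\in(\delta M)_\alpha$.
\item[(b)] If $U_1\Vdash\phi$, and $U_2$ is a configuration with $U_1\sim U_2$ and $t(U_1)=t(U_2)$, then $\phi\in U_2^+$.
\item[(c)] If $\vec M$ is ordinary and $\phi\in(\rho x\cdot\delta\vec M)_\alpha$, then $x\vec M\models\phi$. (For transient $x$, read $x\Vdash\phi$.)
\end{enumerate}
\end{lemma}
\begin{proof}
By simultaneous induction on the size of $\phi$. For a description $v$ occurring in $\phi$, choose an ordinary variable $y_v$ with $\rho y_v=[v]$. By (c) and (a) for smaller formulas,
\begin{equation}\label{small}
y_v\models v,\qquad\text{and}\qquad V\models v\ \text{ implies }\ \delta V\models v.
\end{equation}

\emph{Function types.} Let $\phi=v\to\psi$. For (a), let $M\asymp N$ with $N$ ordinary. We have $My_v\models\psi$, and $My_v\asymp Ny_v$ by (O1). By induction $\psi\in(\sem N\cdot[v])_\alpha$, so $\phi\in\sem N_\alpha$. For (c), let $N\models v$. By (\ref{small}), $\psi\in(\rho x\cdot\delta\vec M\cdot\delta N)_\alpha$. By induction, $x\vec MN\models\psi$.

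\emph{Part (b).} If $\phi=k$, transfer the witnessing run. It ends in an ordinary process of colour $k$, so the answer ends in a process $U_2'$ with no transient variables. By the induction hypothesis on $\alpha$, this also has colour $k$. Hence $k\in U_2'^+$, and $k\in U_2^+$ by Lemma~\ref{expand}.

If $\phi=a?v.\psi$, transfer the run that inputs $y_v$. By induction, $\psi\in U_2'^+$. Lemma~\ref{expand} gives $a?v'.\psi\in U_2^+$ for some $v'$ with $[v]\models v'$. Since $v\vdash v'$, this formula entails $\phi$.

If $\phi=a!v.\psi$, transfer the witnessing run, which outputs some $V\models v$. The answer outputs an ordinary $V'$ with $V\asymp V'$, and $\psi\in U_2'^+$ by induction. By (\ref{small}) and (\ref{delta}), $\sem{V'}\models v$. Lemma~\ref{expand} gives $\phi\in U_2^+$.

\emph{Part (a) at type $o$.} Let $M\asymp N$ with $N$ ordinary. The witnessing runs are nonempty. So the argument for (b) applies with the second clauses of Lemmas~\ref{transfer} and~\ref{expand}, and gives $\phi\in\sem N_\alpha$.

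\emph{Part (c) at type $o$.} Let $A=x\vec M$. If $\phi=k$, take an ordinary $z$ with $\rho z=[(k,\varnothing)]$. Then $\col\sem z=k$ and $z^+=\{k\}$. So $(A,\tau,z)$ is $\delta$-valid, and provides the required run.

If $\phi$ is $a?v.\psi$ or $a!v.\psi$, take a transient $z$ with $z^+=\up\{\psi\}$. By induction, $z\Vdash\psi$. In the first case, $(A,a?V,z)$ is $\delta$-valid for each $V\models v$, by (\ref{small}). In the second, $(A,a!y_v,z)$ is $\delta$-valid, because $\phi$ entails $a!v'.\psi'$ whenever $[v]\models v'$ and $\psi\vdash\psi'$. Also $y_v\models v$, by (\ref{small}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}]
By Lemma~\ref{reflect}(c), each ordinary variable $x$ realises $\rho x$. By Lemma~\ref{real},
\begin{equation}\label{self}
\text{every ordinary $M$ realises $\sem M$.}
\end{equation}
If $M\asymp N$, then Lemma~\ref{reflect}(a) gives $\sem M_\alpha\subseteq(\delta M)_\alpha\subseteq\sem N_\alpha$. If $P\sim Q$, then Lemma~\ref{reflect}(b) gives $\sem P^+\subseteq\sem Q^+$. By symmetry, both inclusions are equalities. This completes the induction on $\alpha$.
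\end{proof}

Now that the induction is complete, Lemma~\ref{expand} and statement (\ref{self}) are available at every stratum. To apply them, we may take any open bisimulation, for example the empty one.

\section{Full Abstraction}
\begin{theorem}[Adequacy]\label{adeq}
On closed terms, the relations $\sem M=\sem N$ and $\tau\sem P=\tau\sem Q$ form an applicative bisimulation.
\end{theorem}
\begin{proof}
The clause for functions holds by compositionality. For processes we prove the following claim. If $\sem P=\sem Q$ and $P\wst{\ell}P'$ with $\ell$ closed, then $Q\wst{\ell'}Q'$, where $\tau\sem{P'}=\tau\sem{Q'}$, and where $\ell'$ differs from $\ell$ at most by replacing output values with values of equal denotation.

Fix $\alpha$, and let $k=\col_\alpha\sem{P'}$. By Lemma~\ref{expand}, the theory $\sem P_\alpha=\sem Q_\alpha$ contains:
\begin{itemize}
\item $k$, if $\ell=\tau$;
\item $a?v.k$ for some $v$ with $\sem V\models v$, if $\ell=a?V$;
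\item $a!(\sem V\seg\alpha,\varnothing).k$, if $\ell=a!V$.
\end{itemize}
By (\ref{self}), $Q$ satisfies this formula, and in the second case $V\models v$. Runs of $Q$ with closed inputs use no hypotheses. So there is a transition $Q\wst{\ell_\alpha}Q_\alpha$ that meets the requirements of the claim for segments of length $\alpha$.

Derivations are finite, sums are countable, and any value input from outside is fixed. So there are only countably many candidates for the pair $(\ell_\alpha,Q_\alpha)$. One of them serves for unboundedly many $\alpha<\omega_1$, and hence for all $\alpha$. This proves the claim.

The claim gives the second clause of the definition. Applied to $\tau.P$ and $\tau.Q$, it gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of (ii) and (iii) implies (iv), by Theorem~\ref{testing}. Closed terms are ordinary, so (iv) implies (i), by Theorem~\ref{sound}. Theorem~\ref{adeq} shows that (i) implies (iii). Finally, (i) implies $\sem{C[M]}=\sem{C[N]}$ for each closed context $C$ of type $o$. The second relation of Theorem~\ref{adeq} is in particular a weak bisimulation for silent and pure labels. So $C[M]\approx C[N]$, which is (ii).
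\end{proof}

Restricting to CCS answers the question with which we began.

\begin{corollary}[Full Abstraction for CCS]
For all CCS processes $P$ and $Q$,
\[P\approx^cQ\iff\sem P=\sem Q,\qquad\qquad P\approx Q\iff\tau\sem P=\tau\sem Q.\]
\end{corollary}
\begin{proof}
The first statement is the equivalence of (i) and (iii). The second follows, since $P\approx Q$ iff $\tau.P\approx^c\tau.Q$.
\end{proof}

We finish by showing that all the strata are needed.

\begin{proposition}
For each $\alpha<\omega_1$ there are CCS processes $P\not\approx Q$ with $\sem P\seg\alpha=\sem Q\seg\alpha$.
\end{proposition}
\begin{proof}
For countable $\xi$, let $P_\xi=\sum_{\zeta<\xi}a.P_\zeta$. These processes are pairwise non-bisimilar, since bisimilarity preserves the rank of a well-founded process without silent steps. From the definitions,
\[\sem{P_\xi}_\beta=\{a^n.\col_\beta\sem{P_\zeta}:n\ge1,\ \zeta+n\le\xi\}.\]
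We show by induction on $\alpha$ that $\sem{P_\xi}\seg\alpha$ is the same for all $\xi\ge\omega\cdot\alpha$. Let $\beta<\alpha$, so that $\xi\ge\omega\cdot\beta+\omega$. By the induction hypothesis, $\col_\beta\sem{P_\zeta}$ is constant for $\zeta\ge\omega\cdot\beta$. So the displayed set is $\{a^n.\col_\beta\sem{P_\zeta}:n\ge1,\ \zeta\le\omega\cdot\beta\}$, which does not depend on $\xi$.
\end{proof}

\section{Further Directions}
\begin{enumerate}
\item Our restriction operator is that of CCS and CHOCS. We have not treated statically scoped names, as in the higher-order $\pi$-calculus. There a value can share private names with its sender, so the output factor of the domain equation would have to change.
\item The testers use countable sums, countable systems of equations, and a renaming of infinitely many names. The result for CCS does not refer to contexts, and so applies as it stands to finitary CCS. At higher types, we do not know whether finitary contexts make the same distinctions.
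\item It is natural to ask for stratified models of other equivalences, such as branching bisimilarity. The Cancellation Lemma uses the fact that internal steps of a frame are invisible, and so would need to be reconsidered for equivalences that observe such steps or observe divergence.
\end{enumerate}

\end{document}
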